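# When are morphisms of internal algebra classifiers exact?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber proved that the morphism $T^G:T^R\to T^S$ of internal algebra classifiers is Guitart exact when all three 2-monads are polynomial and satisfy discreteness and finiteness conditions. We remove every hypothesis on $R$, $S$ and $G$, and replace those on $T$ by two conditions. Under Weber's standing assumptions these conditions are necessary as well as sufficient. We also show that the main consequence of exactness, that left Kan extension along $T^G$ into an algebraically cocomplete algebra preserves pseudomorphisms, holds for every 2-monad, even when exactness fails.

## 1. Introduction

We use the terminology of Weber [W], with the numbering of the arXiv version. A strict morphism $f:(A,a)\to(B,b)$ of algebras for a 2-monad $(T,\eta,\mu)$ is *exact* if its algebra square, with top $Tf$, left side $a$, right side $b$ and bottom $f$, is exact (see §2). We abbreviate "bijective on objects" to *b.o.*

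### Previous results

Let $F:(\mathcal L,S)\to(\mathcal K,T)$ and $H:(\mathcal M,R)\to(\mathcal K,T)$ be adjunctions of 2-monads, and let $G:(\mathcal M,R)\to(\mathcal L,S)$ be one over $T$. Weber's main theorem [W, 3.3.2] says that $T^G$ is exact provided that:

- $\mathcal M,\mathcal L,\mathcal K$ are $\mathbf{Cat}/I,\mathbf{Cat}/J,\mathbf{Cat}/K$ with $I,J,K$ discrete;
- the three 2-monads and the three adjunctions are polynomial;
- the middle map $p_T:E_T\to B_T$ is a discrete fibration with finite fibres.

The statement there reads "discrete opfibration". However, the proof uses that $T$ is opfamilial, which [W, §4.6] obtains from $p_T$ being a fibration. Example 1 below shows that the distinction matters. We treat both readings.

Exactness is also known for 2-monads induced by cartesian monads on ordinary categories ([BB], [W, 5.7.2]) and for colax idempotent 2-monads ([K], [W, 4.4.1]). For symmetric monoidal categories it is studied in [BKW], and the resulting statement on Kan extensions reappears in [AFG, Lemma 4.1.12]. Blans and Linskens [BL], following Lurie and Nardin–Shah, prove a related formula for free algebras over ∞-operads. To my knowledge, Weber's theorem remains the best result for general polynomial 2-monads, and no converse is known.

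### New results

Write $T\text{-Alg}_s$ and $T\text{-Alg}_l$ for strict algebras with strict and lax morphisms. For a 2-functor $\Phi:T\text{-Alg}_l\to\mathbf{CAT}$, write $k[u]=\Phi(k)(u)$ and $\sigma[u]=\Phi(\sigma)_u$.

**Definition.** A *classifier* for $\Phi$ is an algebra $A$ with an object $u\in\Phi A$ such that $k\mapsto k[u]$ is an isomorphism $T\text{-Alg}_s(A,V)\cong\Phi V$ for all $V$. Let $(B,v)$ be a classifier for $\Psi$, and let $\theta:\Psi\Rightarrow\Phi$ be 2-natural on $T\text{-Alg}_l$. The strict morphism $f:A\to B$ with $f[u]=\theta v$ is called a *morphism of classifiers*.

Every $T^G$ is an example, with $\Phi V=R\text{-Alg}_l(1,\overline HV)$ and $\Psi V=S\text{-Alg}_l(1,\overline FV)$. Here $R$ and $S$ may be arbitrary 2-monads on arbitrary 2-categories with terminal objects. One may also replace the terminal algebras by any algebras $X,Y$ with a lax morphism $X\to\overline GY$.

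Let $\mathcal C$ be a small category and $\mathcal K=[\mathcal C,\mathbf{Cat}]$. This includes $\mathbf{Cat}/K$ for a set $K$. In $\mathcal K$, "exact" and "b.o." are meant levelwise. Levelwise exactness implies Weber's exactness, and is equivalent to it for $\mathbf{Cat}/K$ (§2). Consider two conditions on a 2-monad $T$ with rank on $\mathcal K$.

**(E)** Every free morphism $Tg$ is exact; that is, the naturality squares of $\mu$ are exact.

**(C)** For every strict algebra $B$, the forgetful 2-functor $T\text{-Alg}_s\to\mathcal K$ preserves the codescent object of the bar resolution of $B$.

**Theorem A.** *Let $T$ be a 2-monad with rank on $[\mathcal C,\mathbf{Cat}]$.*

1. *If* (E) *and* (C) *hold, then every morphism of classifiers is exact. In particular, every $T^G$ is exact.*
2. *Suppose that $T$ preserves b.o. morphisms. If $T^G$ is exact whenever $F$ and $H$ are internalisable, then* (E) *and* (C) *hold.*

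Rank and preservation of b.o. morphisms are part of Weber's definition of "internalisable" [W, 3.2.1], the assumption under which he defines $T^G$. So within that framework, Theorem A characterises the 2-monads on $[\mathcal C,\mathbf{Cat}]$ for which all $T^G$ are exact.

Condition (C) is automatic if $T$ preserves codescent objects. For such $T$, all morphisms of classifiers are exact as soon as the free ones are. No polynomial or cartesian structure is needed.

**Theorem B.** *Let $T$ be a polynomial 2-monad on $\mathbf{Cat}/K$, where $K$ is a set.*

1. *Suppose that $p_T$ is a discrete fibration, and that either its fibres are finite or $B_T$ is a groupoid. Then every morphism of classifiers is exact.*
2. *Suppose that $p_T$ is a discrete opfibration with finite fibres. Then every morphism of classifiers is exact if and only if the functors $\Gamma_{\beta,w}$ of §7.2 are all initial.*

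Part 1 contains Weber's theorem, drops all its hypotheses on $I,J,R,S,F,G,H$, and admits infinitary operations when $B_T$ is a groupoid. Section 8 shows that none of its remaining hypotheses can be deleted.

For the last theorem, define *biclassifiers* in the same way, with $\Phi$ and $\Psi$ defined on pseudoalgebras and lax morphisms. We now ask that $k\mapsto k[u]$ be an equivalence $\text{Ps-}T\text{-Alg}(A,V)\simeq\Phi V$. A *morphism of biclassifiers* is a pseudomorphism $f$ with $f[u]\cong\theta v$.

**Theorem C.** *Let $T$ be any 2-monad on any 2-category $\mathcal K$ with comma objects. Let $f:A\to B$ be a morphism of biclassifiers and $g:A\to(V,c)$ a pseudomorphism. Let $\psi:g\Rightarrow hf$ be a 2-cell of $\mathcal K$ such that*
$$\psi,\qquad cT\psi,\qquad cT(cT\psi)$$
*exhibit left Kan extensions along $f$, $Tf$ and $T^2f$. Then the induced lax morphism structure on $h$ is invertible, and $\psi$ is a left Kan extension in $\text{Ps-}T\text{-Alg}$.*

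These three extension properties are the ones used in the proof of [W, 2.4.4(1)] to make $h$ a lax morphism. They hold for the pointwise extension if $V$ is algebraically cocomplete relative to $f$ and $Tf$. The general theory [MT, K, W] then assumes exactness of $f$ to make $h$ a pseudomorphism.

For internalisable $F$ and $H$, the morphism $T^G$ is a morphism of biclassifiers, by [W, 3.2.2, 3.2.5] and the bicategorical Yoneda lemma. So for such $V$, the forgetful functor from internal $S$-algebras to internal $R$-algebras always has a left adjoint, computed by left Kan extension along $T^G$ in $\mathcal K$. In [W, 3.2.6] this requires exactness. We do not assert that the extension is also pointwise in $\text{Ps-}T\text{-Alg}$.

## 2. Exact squares

Consider a square of small categories, with $\phi:fp\Rightarrow gq$:
$$\begin{array}{ccc}P&\xrightarrow{\ q\ }&B\\ {\scriptstyle p}\big\downarrow&\overset{\phi}{\Rightarrow}&\big\downarrow{\scriptstyle g}\\ A&\xrightarrow{\ f\ }&C.\end{array}$$
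For $x\in A$ and $y\in B$, let $M(x,y)$ be the category of triples $(s,z,t)$ with $z\in P$, $s:x\to pz$ and $t:qz\to y$. Its arrows are the arrows of $P$ commuting with $s$ and $t$. For $\gamma:fx\to gy$, let $\mathrm{Fact}(\gamma)$ be the full subcategory on which $g(t)\phi_zf(s)=\gamma$.

By Guitart [G] (see [W, §4.1]) the following are equivalent, and define *exactness*.

- Every $\mathrm{Fact}(\gamma)$ is nonempty and connected; that is, the maps $\pi_0M(x,y)\to C(fx,gy)$ are bijective.
- For every $h:A\to\mathbf{Set}$, the map $\mathrm{Lan}_q(hp)\to(\mathrm{Lan}_fh)g$ is invertible.
- Pasting with $\phi$ takes pointwise left Kan extensions along $f$ to pointwise left Kan extensions along $q$.

The first condition is the second for representable $h$. By the second, a vertical pasting of exact squares is exact. The third is Weber's definition in a general 2-category with comma objects.

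**Lemma 1.** *A levelwise exact square in $[\mathcal C,\mathbf{Cat}]$ is exact in Weber's sense.*

*Proof.* Take $r:D\to B$, $h:A\to V$ and $k:D\to V$. By the definition of pointwise extensions, it suffices to show that restriction along $q{\downarrow}r\to f{\downarrow}gr$ is a bijection from 2-cells $h\,\mathrm{pr}_1\Rightarrow k\,\mathrm{pr}_2$ to 2-cells $hp\,\mathrm{pr}_1\Rightarrow k\,\mathrm{pr}_2$.

In $\mathbf{Cat}$, these 2-cells are natural families of maps into $V(hx,kd)$, from $C(fx,grd)$ and from $\pi_0M(x,rd)$ respectively. So the claim holds there. In $[\mathcal C,\mathbf{Cat}]$ we get a unique extension at each level. Compatibility with an arrow $i\to j$ of $\mathcal C$ follows from uniqueness at level $i$, applied with target $V_j$. ∎

For discrete $\mathcal C$, pointwise extensions are levelwise, so the two notions agree.

## 3. Exactness and codescent

A *cocone* $(g,\xi)$ on a simplicial category $X$ consists of $g:X_0\to V$ and $\xi:gd_1\Rightarrow gd_0$ such that $\xi s_0=1$ and $\xi d_0\cdot\xi d_2=\xi d_1$. A morphism of cocones is a 2-cell $\sigma:g\Rightarrow g'$ with $\sigma d_0\cdot\xi=\xi'\cdot\sigma d_1$.

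The *codescent object* $|X|$ carries the universal cocone $(q,\chi)$, so functors out of $|X|$ are cocones. It has the same objects as $X_0$, and its arrows are generated by the arrows $q(s)$ and $\chi_z$.

The first lemma lifts adjoints under a Beck–Chevalley condition, in a way familiar from descent theory.

**Lemma 2.** *Let $f:X\to Y$ be a simplicial map. Suppose that for $n=1,2$ the square with top $f_n$, both sides $d_n$ and bottom $f_{n-1}$ is exact.*

1. *Let $(g,\xi)$ be a $\mathbf{Set}$-valued cocone on $X$, and let $\psi:g\Rightarrow kf_0$ be a left Kan extension. Then there is a unique cocone $(k,\zeta)$ on $Y$ with*
$$\zeta f_1\cdot\psi d_1=\psi d_0\cdot\xi.\tag{1}$$
2. *The square with top $f_0$, sides $q_X,q_Y$ and bottom $|f|$ is exact.*

*Proof.* By hypothesis, $\psi d_1$ and $\psi d_1d_2$ are left Kan extensions along $f_1$ and $f_2$. So (1) defines $\zeta$ uniquely. Whiskering (1) with $s_0$ gives $\zeta s_0f_0\cdot\psi=\psi$, whence $\zeta s_0=1$. From (1) and the simplicial identities,
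$$(\zeta d_0\cdot\zeta d_2)f_2\cdot\psi d_1d_2=\psi d_0d_0\cdot\xi d_0\cdot\xi d_2=\psi d_0d_1\cdot\xi d_1=\zeta d_1f_2\cdot\psi d_1d_2 .$$
Hence $\zeta d_0\cdot\zeta d_2=\zeta d_1$, which proves part 1.

Let $(k',\zeta')$ be a cocone on $Y$, and let $\sigma:(g,\xi)\to(k'f_0,\zeta'f_1)$ be a morphism of cocones. There is a unique $\tau:k\Rightarrow k'$ with $\tau f_0\cdot\psi=\sigma$. It is a morphism of cocones, because
$$(\tau d_0\cdot\zeta)f_1\cdot\psi d_1=\sigma d_0\cdot\xi=\zeta'f_1\cdot\sigma d_1=(\zeta'\cdot\tau d_1)f_1\cdot\psi d_1 .$$
Thus $\psi$ exhibits $(k,\zeta)$ as $\mathrm{Lan}_{|f|}(g,\xi)$. Its restriction to $X_0$ exhibits $k$ as $\mathrm{Lan}_{f_0}g$. This proves part 2. ∎

For $n=1,2$, let $\Sigma_n$ be the square of $X$ with top $d_0:X_{n+1}\to X_n$, left side $d_{n+1}$, right side $d_n$ and bottom $d_0$. Call a cocone $(g,\xi)$ *exact* if the square $\xi:gd_1\Rightarrow gd_0$, with left side $d_1$ and top $d_0$, is exact. The next lemma is a variant of Weber's description of codescent objects by "corners" [W2].

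**Lemma 3.**

1. *If $\Sigma_1$ is exact, then every exact cocone $(g,\xi)$ with $g$ b.o. is universal.*
2. *If $\Sigma_1$ and $\Sigma_2$ are exact, then the universal cocone is exact.*

*Proof.* Consider the map
$$e:\pi_0M(x,y)\to|X|(qx,qy),\qquad [s,z,t]\mapsto q(t)\chi_zq(s).$$
Suppose that $\Sigma_1$ is exact. Any $t:d_0z\to d_1z'$ then factors as $d_1(t_2)d_0(t_1)$, with $w\in X_2$, $t_1:z\to d_2w$ and $t_2:d_0w\to z'$. Therefore
$$\chi_{z'}\,q(t)\,\chi_z=q(d_0t_2)\,\chi_{d_0w}\chi_{d_2w}\,q(d_1t_1)=q(d_0t_2)\,\chi_{d_1w}\,q(d_1t_1).$$
So the arrows in the image of $e$ are closed under composition. They include the generators, so $e$ is surjective.

In part 1, the comparison functor $j:|X|\to V$ is b.o., and $je$ is bijective. Hence $j$ is fully faithful, and so is an isomorphism.

For part 2 we must show that $e$ is injective. Let $X'_n=X_{n+1}$, with faces $d_{i+1}$ and degeneracies $s_{i+1}$. Then $d_0:X'\to X$ satisfies the hypothesis of Lemma 2. The functor $X_0(x,d_1-):X_1\to\mathbf{Set}$, with the identity 2-cell, is a cocone on $X'$. Its left Kan extension along $d_0$ is $k=\pi_0M(x,-)$, with unit $\psi_z(s)=[s,z,1]$.

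By Lemma 2 we obtain a cocone $(k,\zeta)$, that is, a functor $\tilde k:|X|\to\mathbf{Set}$. Equation (1) at $s_0z\in X_2$ reads
$$\zeta_z[s,s_0d_1z,1]=[s,z,1].$$
Also $[1,s_0x,s]=[s,s_0d_1z,1]$. It follows that $\tilde k(q(t)\chi_zq(s))$ sends $[1,s_0x,1]$ to $[s,z,t]$. So $e$ is injective. ∎

## 4. Lax morphisms out of classifiers

Here $\mathcal K$ is any 2-category with comma objects. A lax morphism $k:(A,a)\to(V,c)$ has structure cell $\bar k:cTk\Rightarrow ka$. We use the following standard construction (see [L2] for strict algebras).

Let $W=V{\downarrow}k$ in $\mathcal K$, with universal 2-cell $\lambda:\pi_V\Rightarrow k\pi_A$. The 2-cell $\bar kT\pi_A\cdot cT\lambda$ induces an action $TW\to W$. By the axioms for $\bar k$, the coherence cells of $V$ and $A$ lift to $W$. So $W$ is a pseudoalgebra, and is strict if $A$ and $V$ are. The projections are strict morphisms, and $\lambda$ is an algebra 2-cell.

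An algebra 2-cell $\sigma:g\Rightarrow k$ induces a morphism $s_\sigma:A\to W$ with
$$\pi_Vs_\sigma=g,\qquad\pi_As_\sigma=1,\qquad\lambda s_\sigma=\sigma.$$
It is a lax morphism whose structure cell has components $(\bar g,1)$. In particular, it is a pseudomorphism if $g$ is.

The use of this construction below is modelled on [BKP, Theorem 4.2] and [LS, Lemma 2.5]. Compare also the slice argument in [BL].

**Lemma 4.** *Let $(A,u)$ be a biclassifier and $k:A\to V$ a lax morphism.*

1. *There are a pseudomorphism $\hat k$ and an algebra 2-cell $\kappa:\hat k\Rightarrow k$ such that $\kappa[u]$ is invertible.*
2. *For every pseudomorphism $g:A\to V$, the map $\sigma\mapsto\sigma[u]$ is a bijection from algebra 2-cells $g\Rightarrow k$ to arrows $g[u]\to k[u]$.*

*If instead $(A,u)$ is a classifier and $V$ is strict, then part 1 holds with $\hat k$ strict and $\kappa[u]$ an identity.*

*Proof.* Put $s=s_{1_k}$. Choose a pseudomorphism $t:A\to W$ and an isomorphism $i:t[u]\to s[u]$. There is a unique invertible $j:\pi_At\Rightarrow1_A$ with $j[u]=\pi_A[i]$. Set
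$$\hat k=\pi_Vt,\qquad\kappa=kj\cdot\lambda t.$$
By naturality of $\Phi(\lambda)$ and the equation $\lambda s=1$, we have $\kappa[u]=\pi_V[i]$. This proves part 1. For a classifier, take $t$ strict and $i,j$ identities.

Since $g$ and $\hat k$ are pseudomorphisms, $\rho\mapsto(\kappa\cdot\rho)[u]$ is a bijection from algebra 2-cells $g\Rightarrow\hat k$ to arrows $g[u]\to k[u]$. So for part 2 it suffices to show that every $\sigma:g\Rightarrow k$ factors through $\kappa$.

Let $\omega:s_\sigma\Rightarrow s$ have components $(\sigma,1)$. Since $s_\sigma$ is a pseudomorphism, there is $\tau:s_\sigma\Rightarrow t$ with $\tau[u]=i^{-1}\circ\omega[u]$. Then $(j\cdot\pi_A\tau)[u]=1$, so $j\cdot\pi_A\tau=1$. By interchange,
$$\kappa\cdot\pi_V\tau=kj\cdot k\pi_A\tau\cdot\lambda s_\sigma=\sigma.\qquad∎$$

## 5. Proof of Theorem A

The *bar resolution* of a strict algebra $(B,b)$ is the simplicial algebra $X_n=T^{n+1}B$, with $d_0=T^nb$ and last face $d_n=\mu_{T^{n-1}B}$. Its squares $\Sigma_1$ and $\Sigma_2$ are the naturality squares of $\mu$ at $b$ and $Tb$.

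Since $T$ has rank, $T\text{-Alg}_s$ is cocomplete [BKP]. Let $(B^\dagger,b^\dagger)$ be the codescent object of the bar resolution in $T\text{-Alg}_s$, with cocone $(q,\chi)$. By [L1] (see [W, §5.6]), it is a classifier for $T\text{-Alg}_l(B,-)$. The universal lax morphism $n:B\to B^\dagger$ is given by
$$n=q\eta_B,\qquad\bar n=\chi\eta_{TB}.$$
Equivalently, $q=b^\dagger Tn$ and $\chi=b^\dagger T\bar n$.

Let $\varepsilon:B^\dagger\to B$ be the strict morphism with $\varepsilon n=1$. Then $\varepsilon q=b$. A strict morphism $f:A\to B$ induces a map of bar resolutions, and hence a strict morphism $f^\dagger$. It satisfies $f^\dagger n=nf$ and $\varepsilon f^\dagger=f\varepsilon$.

**Lemma 5.** *If $(A,u)$ is a classifier, then $\varepsilon:A^\dagger\to A$ has a left adjoint $\alpha_A$ with identity unit. If $f:A\to B$ is a morphism of classifiers, then $f^\dagger\alpha_A=\alpha_Bf$.*

*Proof.* Lemma 4 gives a strict morphism $\alpha=\alpha_A$ and a 2-cell $\kappa:\alpha\Rightarrow n$ with $\kappa[u]$ an identity. Evaluating at $u$ shows that $\varepsilon\alpha=1$ and $\varepsilon\kappa=1$.

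Let $\delta:\alpha\varepsilon\Rightarrow1$ be the unique algebra 2-cell with $\delta n=\kappa$. From $\varepsilon\delta n=1$ we get $\varepsilon\delta=1$. From $(\delta\alpha)[u]=(\delta n)[u]=1$ we get $\delta\alpha=1$. These are the triangle identities.

Finally, the strict morphisms $f^\dagger\alpha_A$ and $\alpha_Bf$ are equal because
$$(f^\dagger\alpha_A)[u]=(nf)[u]=\theta(n[v])=\theta(\alpha_B[v])=(\alpha_Bf)[u].\qquad∎$$

### Sufficiency

Let $f:A\to B$ be a morphism of classifiers. Its algebra square is the pasting
$$\begin{array}{ccc}TA&\xrightarrow{Tf}&TB\\ {\scriptstyle q}\big\downarrow&&\big\downarrow{\scriptstyle q}\\ A^\dagger&\xrightarrow{f^\dagger}&B^\dagger\\ {\scriptstyle\varepsilon}\big\downarrow&&\big\downarrow{\scriptstyle\varepsilon}\\ A&\xrightarrow{\ f\ }&B.\end{array}$$
Work at a fixed level. By (C), the categories $A^\dagger$ and $B^\dagger$ are the codescent objects in $\mathbf{Cat}$ of the bar resolutions. The squares in the hypothesis of Lemma 2 are the naturality squares of $\mu$ at $f$ and $Tf$, which are exact by (E). So the upper square is exact.

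For the lower square, Lemma 5 gives
$$\int^{z}A(x,\varepsilon z)\times B^\dagger(f^\dagger z,y)\;\cong\;B^\dagger(f^\dagger\alpha_Ax,y)\;=\;B^\dagger(\alpha_Bfx,y).$$
The left side is $\pi_0M(x,y)$. Under this identification, the comparison map to $B(fx,\varepsilon y)$ is application of $\varepsilon$. It is bijective because $\alpha_B\dashv\varepsilon$ with identity unit. So the lower square is exact, and hence so is $f$. ∎

### Necessity

**Step 1: (E) holds.** For $Y\in\mathcal K$, the forgetful 2-functor $\mathcal K/Y\to\mathcal K$ has right adjoint $-\times Y$. Together with $\eta$, it gives an internalisable adjunction of 2-monads $(\mathcal K/Y,1)\to(\mathcal K,T)$. An internal algebra in $V$ is a morphism $Y\to V$ of $\mathcal K$, so the classifier is $TY$.

For $g:X\to Y$, composition with $g$ is left adjoint to pullback along $g$. This gives an adjunction $G$ over $T$ with $T^G=Tg$. So $Tg$ is exact.

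**Step 2: $q:TB\to B^\dagger$ is exact.** Let $S$ be the 2-monad on $\mathcal K/B$ given by $S(Z,z)=(TZ,b\,Tz)$, with the unit and multiplication of $T$. It has rank, and the forgetful 2-functor gives an internalisable adjunction $F:(\mathcal K/B,S)\to(\mathcal K,T)$.

Here $\overline FV$ is the product algebra $V\times B$ over $B$. A lax $S$-morphism $1\to\overline FV$ is therefore a lax $T$-morphism $B\to V$, and $T^S=B^\dagger$. Let $R$ be the identity 2-monad on $\mathcal K/B$, and let $G$ be given by the unit of $S$. Then $T^G:TB\to B^\dagger$ is the strict morphism extending $n$, which is $q$.

**Step 3: the cocone $(q,\chi)$ is exact.** Apply Lemma 4 to the classifier $(B^\dagger,n)$ and the lax morphism $n\varepsilon$. Since $n\varepsilon n=n$, we obtain $\nu:1\Rightarrow n\varepsilon$ with $\nu n=1$. Then $\varepsilon\nu n=1$, so $\varepsilon\nu=1$. Thus $\varepsilon\dashv n$ with unit $\nu$, as in [LS, Lemma 2.5].

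The algebra 2-cell equation for $\nu$ is $\nu b^\dagger=\bar nT\varepsilon\cdot b^\dagger T\nu$. Whiskering with $Tn$ gives $\nu q=\bar n$. Hence $b^\dagger T(\nu q)=\chi$.

Fix a level, and take $x,y\in TB$. Step 2, applied to the objects $x$ and $Tn(y)$, gives a bijection
$$\int^{z\in T^2B}TB(x,\mu z)\times T(B^\dagger)(Tq(z),Tn(y))\longrightarrow B^\dagger(qx,qy),\qquad(s,t')\mapsto b^\dagger(t')\,q(s).$$
Since $T\varepsilon\dashv Tn$, each $t'$ is uniquely of the form $Tn(t)\circ T(\nu q)_z$ with $t:Tb(z)\to y$, naturally in $z$. Then $b^\dagger(t')=q(t)\chi_z$. So this bijection says precisely that $(q,\chi)$ is exact.

**Step 4: $q$ is b.o.** We use the factorisation argument of Power and Lack (see [L1]). Write $q=me$ with $e$ b.o. and $m$ fully faithful. Since $Te$ and $T^2e$ are b.o., orthogonality lifts this factorisation to $T\text{-Alg}_s$. As $m$ is fully faithful, $\chi=m\chi_0$ for a cocone $(e,\chi_0)$ in $T\text{-Alg}_s$.

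This cocone induces a morphism $r$ with $rq=e$ and $mr=1$. The first equation shows that $q$ is injective on objects. The second shows that $m$, and hence $q$, is surjective on objects.

By Step 1, the square $\Sigma_1$ of the bar resolution is exact. By Steps 3 and 4 and Lemma 3(1), the cocone $(q,\chi)$ is universal in $\mathbf{Cat}$ at every level. This is (C). ∎

## 6. Proof of Theorem C

As in [W, 2.4.4(1)], define $\bar h:cTh\Rightarrow hb$ by
$$h\bar f\cdot\bar hTf\cdot cT\psi=\psi a\cdot\bar g.\tag{2}$$
This is possible because $\bar f$ is invertible and $cT\psi$ is a left Kan extension. The two lax morphism axioms for $\bar h$ may be checked after pasting with $\psi$ and $cT(cT\psi)$ respectively. By (2), they then follow from the axioms for $\bar f$ and $\bar g$. Equation (2) also says that $\psi$ is an algebra 2-cell.

First, $\psi$ is a left Kan extension among lax morphisms. Let $k:B\to V$ be lax, and let $\sigma:g\Rightarrow kf$ be an algebra 2-cell. Let $\tau:h\Rightarrow k$ be the unique 2-cell of $\mathcal K$ with $\tau f\cdot\psi=\sigma$. Then
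$$(\tau b\cdot\bar h)Tf\cdot cT\psi=k\bar f^{-1}\cdot\sigma a\cdot\bar g=\bar kTf\cdot cT\sigma=(\bar k\cdot cT\tau)Tf\cdot cT\psi .$$
So $\tau$ is an algebra 2-cell.

Now apply Lemma 4(1) to $(B,v)$ and $h$. We obtain a pseudomorphism $k$ and a 2-cell $\kappa:k\Rightarrow h$ with $\kappa[v]$ invertible. Then $\kappa[\theta v]=\theta(\kappa[v])$ is invertible. Since $f[u]\cong\theta v$, so is $(\kappa f)[u]$.

By Lemma 4(2), there is an algebra 2-cell $\psi':g\Rightarrow kf$ with $\kappa f\cdot\psi'=\psi$. By the extension property just proved, there is an algebra 2-cell $\rho:h\Rightarrow k$ with $\rho f\cdot\psi=\psi'$. It follows that $\kappa\cdot\rho=1_h$.

Thus $h$ is a retract of a pseudomorphism. The algebra 2-cell equations for $\kappa$ and $\rho$ show that
$$cT\kappa\cdot\bar k^{-1}\cdot\rho b$$
is inverse to $\bar h$. The universal property of $\psi$ restricts from lax morphisms to pseudomorphisms. ∎

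## 7. Proof of Theorem B

We identify objects of $\mathbf{Cat}/K$ with their total categories, on which exactness and codescent objects can be tested. Put
$$O=T1=B_T,\qquad O_2=T^21,\qquad m=\mu_1:O_2\to O.$$
Let $E_o$ be the fibre of $p_T$ over $o$; it is a $K$-coloured set. An object of $TX$ is a pair $(o,x)$, where $x=(x_e)_{e\in E_o}$ is a family of objects of $X$ of the corresponding colours. An arrow $(o,x)\to(o',x')$ consists of $\beta:o\to o'$ together with

- arrows $x_{\beta^*e}\to x'_e$ for $e\in E_{o'}$, if $p_T$ is a discrete fibration;
- arrows $x_e\to x'_{\beta e}$ for $e\in E_o$, if $p_T$ is a discrete opfibration.

This description shows that $T$ has rank and preserves b.o. functors. Since $\mu$ is cartesian, $T^2X=O_2\times_OTX$ naturally in $X$, with $\mu_X$ the second projection.

Call an exact square *bounded* if there is an $N$ such that, in each of its categories $\mathrm{Fact}(\gamma)$, any two objects are joined by a zigzag of length at most $N$.

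**Lemma 6.** *Let $p_T$ be a discrete fibration or a discrete opfibration. Then $T$ preserves bounded exact squares. If the fibres of $p_T$ are finite, then $T$ preserves all exact squares.*

*Proof.* We treat fibrations; the other case is dual. Consider a factorisation of an arrow $(\beta,(\gamma_e))$, with $\beta:o\to o'$, in the image under $T$ of an exact square. It has a middle object $(o'',z)$, and it lies over a factorisation $\beta=\beta_2\beta_1$.

The arrow $(\beta_2,1):(o'',z)\to(o',z\beta_2^*)$ joins it to a factorisation with $\beta_2=1$. The factorisations with $\beta_2=1$ form the category $\prod_{e\in E_{o'}}\mathrm{Fact}(\gamma_e)$.

A finite product of connected categories is connected, which proves the second claim. For the first, pad zigzags of length at most $N$ with identities to a common alternating shape of length $2N$. This gives the bound $2N+2$. ∎

**Lemma 7.** *In the setting of Lemma 6, assume* (E). *Suppose either that the fibres of $p_T$ are finite, or that for every bar resolution both $\Sigma_1$ and the universal cocone in $\mathbf{Cat}/K$ are bounded. Then* (C) *holds.*

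*Proof.* By (E) and Lemma 3(2), the universal cocone in $\mathbf{Cat}/K$ is exact. By Lemma 6, this cocone and the square $\Sigma_1$ remain exact after applying $T$ or $T^2$. The cocone also remains b.o. By Lemma 3(1), $T$ and $T^2$ therefore preserve the codescent object. Hence the forgetful 2-functor creates it. ∎

### 7.1 Discrete fibrations

The projection $TX\to O$ is an opfibration, with opcartesian lifts $(\beta,1)$, and every $Tf$ preserves these lifts.

We first show that the naturality square of $\mu$ at $f:X\to Y$ is exact and bounded. Take $x\in TX$, $(w,y)\in T^2Y$ and an arrow $\gamma:Tf(x)\to y$ lying over $\beta$. An object of $\mathrm{Fact}(\gamma)$ consists of
$$(w',z)\in T^2X,\qquad s:x\to z,\qquad(\delta,t):(w',Tf(z))\to(w,y),$$
with $t\circ Tf(s)=\gamma$.

Let $\ell$ be the opcartesian lift of $m\delta$ at $z$. Then $(\delta,\ell)$ is an arrow from this object to one with $\delta=1$. Among the objects with $\delta=1$, the one in which $s$ is the opcartesian lift of $\beta$ is initial. So the square is exact with bound $4$. This proves (E), and shows that $\Sigma_1$ is bounded.

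If the fibres are finite, Lemma 7 now gives (C).

Suppose instead that $O$ is a groupoid. Then so is $O_2=TO$. To apply Lemma 7 we must bound the connected components of the categories $M(x,y)$ of the universal cocone of a bar resolution. An object $\tau$ of $M(x,y)$ consists of
$$(w,z)\in T^2B,\qquad s:x\to z,\qquad t:Tb(w,z)\to y.$$
Factor $s=s'\ell$, where $\ell:x\to x'$ is opcartesian and $s'$ lies over an identity. Put
$$\tau^\flat=\bigl(\ell,\ (w,x'),\ t\circ Tb(1,s')\bigr).$$
Then $(1,s')$ is an arrow $\tau^\flat\to\tau$.

Let $(\delta,h):\tau_1\to\tau_2$ be an arrow. Since $\ell_1$ is opcartesian, there is a unique $h'$ over $m\delta$ with $h'\ell_1=\ell_2$, and it satisfies $s_2'h'=hs_1'$. Both $\ell_1$ and $\ell_2$ are opcartesian over isomorphisms, hence invertible. So $(\delta,h')$ is an isomorphism $\tau_1^\flat\cong\tau_2^\flat$.

Any two objects in one component are therefore joined by a zigzag $\tau_1\leftarrow\tau_1^\flat\to\tau_2$. Lemma 7 gives (C).

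In both cases, Theorem A(1) now proves Theorem B(1). ∎

### 7.2 Discrete opfibrations with finite fibres

For $w\in O_2$ and $\beta:o\to mw$, define two categories.

- $D$ is the category of factorisations $\beta=m(\delta)\beta'$, with $\beta':o\to mw'$ and $\delta:w'\to w$. Its arrows are the compatible arrows of $O_2$.
- $\Lambda$ is the category of factorisations $E_o\xrightarrow{i}N\xrightarrow{j}E_{mw}$, through finite sets, of the function induced by $\beta$.

Let $\Gamma=\Gamma_{\beta,w}:D\to\Lambda$ send $(\beta',w',\delta)$ to $E_o\to E_{mw'}\to E_{mw}$. Recall that $\Gamma$ is *initial* if every $\Gamma{\downarrow}N$ is nonempty and connected.

Free morphisms are morphisms of classifiers. So by Lemma 7 and Theorem A(1), it suffices to show that (E) holds if and only if all the functors $\Gamma$ are initial.

Take $f:X\to Y$, an object $(o,x)\in TX$, an object of $T^2Y$ given by $w$ and a family $y$, and an arrow $(\beta,\gamma):(o,fx)\to(mw,y)$. For $N\in\Lambda$, let $P(N)$ be the category whose objects are families
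$$z_n\in X,\qquad s_e:x_e\to z_{ie},\qquad t_n:fz_n\to y_{jn}\qquad(n\in N,\ e\in E_o)$$
with $t_{ie}f(s_e)=\gamma_e$. Its arrows are families $z_n\to z'_n$ commuting with $s$ and $t$.

Reindexing makes $P$ a functor $\Lambda^{\mathrm{op}}\to\mathbf{Cat}$. By the description of arrows in $TX$, the category $\mathrm{Fact}(\beta,\gamma)$ is the Grothendieck construction of $P\Gamma$. Hence
$$\pi_0\mathrm{Fact}(\beta,\gamma)=\operatorname{colim}_{D^{\mathrm{op}}}\pi_0P\Gamma .$$
If $\Gamma$ is initial, this equals $\operatorname{colim}_{\Lambda^{\mathrm{op}}}\pi_0P$. That colimit is $\pi_0P(E_o)$, since $E_o$ is initial in $\Lambda$. The category $P(E_o)$ has the initial object $z=x$, so we get a singleton. This proves (E).

Conversely, fix $(i_0,N_0,j_0)\in\Lambda$. Let $X=K$ be the terminal object of $\mathbf{Cat}/K$. Form $Y$ from $X$ by adjoining, for each $e\in E_{mw}$ of colour $k$, an object $y_e$ with $Y(k,y_e)=j_0^{-1}(e)$. Let $f$ be the inclusion, and put $\gamma_e=i_0e$ for $e\in E_o$.

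Then $P(N)$ is the discrete category $\Lambda(N,N_0)$, so $\mathrm{Fact}(\beta,\gamma)=\Gamma{\downarrow}N_0$. Thus (E) implies that $\Gamma$ is initial. ∎

For example, the 2-monad for finite coproducts satisfies the criterion. There $D$ has an initial object, with $w'=(1,\dots,1)$ and $\beta'=1$, and $\Gamma$ preserves it.

## 8. Sharpness

Let $\mathbf 2=\{0\to1\}$. In each example $T$ is the free-algebra 2-monad for the structure described. The displayed formulas show that $T$ is polynomial. The unit and multiplication are induced by maps of polynomials: on each summand they are inclusions, or projections that discard a constant factor.

**Example 1 ("fibration" cannot be replaced by "opfibration").** Let $K=\{0,1,2\}$. An algebra consists of functors $A_0\xrightarrow{v}A_1\xrightarrow{u}A_2$, an object $e\in A_2$, and a cone $e\Rightarrow uv$. Then
$$TX=(X_0,\ X_0+X_1,\ X_0^{\triangleleft}+X_1+X_2),$$
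where $X^\triangleleft$ is $X$ with an initial object adjoined. The functor $(-)^\triangleleft$ is polynomial with middle map $\{1\}\to\mathbf 2$. So $p_T$ is a discrete opfibration whose fibres have at most one element.

Take $I=\emptyset$ and $J=\{0\}$, with $R$ and $S$ the identity 2-monads. Then $T^G$ is the inclusion
$$A=(\emptyset,\emptyset,\{e\})\longrightarrow B=(\{x\},\{vx\},\{e\to uvx\}).$$
Regard $vx$ as an object of the summand $B_1$ of $(TB)_2$. The arrow $e\to u(vx)$ has no factorisation, since $A_1$ is empty. So $T^G$ is not exact, and [W, 3.3.2] is false if "opfibration" is read literally.

**Example 2 (infinite or non-discrete fibres).** Choose categories $C$ and $P$ such that $P$ is connected but $P^C$ is not. Let $K=\{0,1,2\}$. An algebra consists of functors
$$v:P\to A_0,\qquad u:A_0\to A_1,\qquad w:A_1^C\to A_2,$$
with $uv$ constant. Then
$$TX=\bigl(P+X_0,\ \ 1+X_0+X_1,\ \ (1+X_0+X_1)^C+X_2\bigr).$$
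Here $p_T$ is a sum of $\emptyset\to P$ and of functors $C'\to1$, where $C'$ is $1$ or a union of components of $C$.

Take $I=\emptyset$, $J=\{0\}$ and $SZ=P+Z$, with its evident polynomial inclusion into $T$. An internal $S$-algebra is a cocone under $v$. Let $P^\triangleright$ be $P$ with a terminal object $\top$ adjoined. Since $P$ is connected, $u$ sends all legs of such a cocone to one arrow. So $T^G$ is
$$A=(P,1,1)\longrightarrow B=(P^\triangleright,\mathbf 2,\mathbf 2^C),$$
whose last two components select $0$ and the constant functor $\Delta0$.

Consider the object $\Delta\top$ in the summand $B_0^C$ of $(TB)_2$. The action sends it to $\Delta1$. The category of factorisations of $\Delta0\to\Delta1$ is $P^C$, so $T^G$ is not exact. There are two instances of interest.

- Let $C=\mathbb N$ be discrete, and let $P$ be the infinite zigzag $0\to1\leftarrow2\to\cdots$. No finite zigzag in $P^C$ joins $(0,0,0,\dots)$ to $(0,1,2,\dots)$. Here $p_T$ is both a discrete fibration and a discrete opfibration, with countable fibres.
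- Let $C=P$ be the group of order two. Its two endomorphisms lie in different components of $P^C$. Here $B_T$ is a groupoid, and $p_T$ is a split fibration with finite fibres, not all discrete.

**Example 3 (non-discrete $K$).** Let $K=\mathbf 2+1+1$. For $X_0\to\mathbf 2$, write $X_0'$ for the fibre over $1$. An algebra consists of functors $A_0\to A_2$ and $A_0'\to A_1\to A_2$ that agree on $A_0'$. Then
$$TX=(X_0,\ X_0'+X_1,\ X_0+X_1+X_2),$$
and $p_T$ is an identity.

Let $g$ be the inclusion $(\{0\},\emptyset,\emptyset)\to(\mathbf 2,\emptyset,\emptyset)$. The morphism of classifiers $Tg$ is
$$(\{0\},\emptyset,\{0\})\longrightarrow(\mathbf 2,\{1\},\mathbf 2).$$
As in Example 1, regard the object $1$ of the middle category as an object of the corresponding summand. The arrow $0\to1$ of the last category then has no factorisation. So the component of the algebra square in the last factor $\mathbf{Cat}$ is not exact, and $Tg$ is not exact in Weber's sense.

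Finally, the two conditions of Theorem A are independent. In Example 1, $T$ preserves codescent objects (see the proof of [W, 3.3.1]), so (C) holds while (E) fails. In Example 2 with $C=\mathbb N$, condition (E) holds by §7.1, so (C) fails by Theorem A(1).
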